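\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\lb{\lambda}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\EE{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[The Izergin-Korepin model with domain walls]{The Izergin-Korepin nineteen-vertex model with domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the domain wall partition function of the Izergin-Korepin nineteen-vertex model for every value of $q$. It is obtained by applying a Macdonald difference operator to the six-vertex partition function. We then find the free energy in the critical regime $q=e^{-2\ii\lb}$, $0<\lb<\pi/3$. It is an explicit integral, which is an upper bound for every $\lb$ and the exact limit for all $\lb$ outside a set of Hausdorff dimension zero. We also obtain an expansion of the partition function in Macdonald polynomials.
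\end{abstract}

\maketitle

\section{Introduction}

Consider the grid formed by $n$ horizontal and $n$ vertical lines, and give each edge a label in $\{0,1,2\}$. A vertex whose left, bottom, right and top edges have labels $i,j,k,l$ receives a weight $w_{ij}^{kl}(\zeta)$, which is zero unless $i+j=k+l$. In the model of Izergin and Korepin \cite{IK} the nineteen remaining weights depend on a parameter $q$. With the notation $d=1-q^2$, they are
$$\begin{array}{ll}
w_{00}^{00}=w_{22}^{22}=(1-q^2\zeta)(1-q^3\zeta),\qquad & w_{20}^{20}=w_{02}^{02}=q^2(1-\zeta)(1-q\zeta),\\[3pt]
w_{20}^{02}=d\,(1-q^3\zeta+q(1-\zeta)), & w_{02}^{20}=d\,\zeta\,(1-q^3\zeta+q^2(1-\zeta)),\\[3pt]
w_{10}^{01}=w_{21}^{12}=d\,(1-q^3\zeta), & w_{01}^{10}=w_{12}^{21}=d\,\zeta\,(1-q^3\zeta),\\[3pt]
w_{20}^{11}=d\,(1-\zeta), & w_{02}^{11}=-q^2d\,\zeta\,(1-\zeta),\\[3pt]
w_{11}^{02}=-qd\,(1-\zeta), & w_{11}^{20}=q^3d\,\zeta\,(1-\zeta),
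\end{array}$$
$$w_{10}^{10}=w_{01}^{01}=w_{21}^{21}=w_{12}^{12}=-q(1-\zeta)(1-q^3\zeta),$$
$$w_{11}^{11}=-q+(1+q)(1-q^2+q^4)\zeta-q^4\zeta^2.$$
At the crossing of the $i$-th row and the $j$-th column we take $\zeta=x_iy_j$. Domain wall boundary conditions prescribe the label $2$ on the left and top sides of the grid, and the label $0$ on the other two sides. The partition function $Z_n(x,y)$ is the sum, over all such labellings, of the product of the $n^2$ weights. When $x_i=y_j=\sqrt\zeta$ for all $i,j$ we denote it by $Z_n(\zeta)$. The free energy is the limit of $n^{-2}\log|Z_n(\zeta)|$. Our weights are those of \cite{G} with $q$ changed into $-q$, up to a sign and a gauge transformation, whose only effect is to multiply the partition function by $\pm\prod_i(x_iy_i)^{-1}$.

For the six-vertex model these boundary conditions are due to Korepin \cite{K}. The partition function is then Izergin's determinant \cite{I}
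$$K^t_n(x,y)\;=\;\frac{\prod_{i,j}(1-x_iy_j)(1-tx_iy_j)}{V(x)V(y)}\;\det\left[\frac{1-t}{(1-x_iy_j)(1-tx_iy_j)}\right],$$
where $V(x)=\prod_{i<j}(x_j-x_i)$ and all indices run over $\{1,\ldots,n\}$. From this formula Korepin and Zinn-Justin \cite{KZ} found that the free energy differs from that of the periodic model. Their result in the critical regime was proved, in a much sharper form, by Bleher and Fokin \cite{BF}. The nineteen-vertex model of Zamolodchikov and Fateev reduces to the six-vertex model by fusion, and has a determinant formula too \cite{CFK}.

The Izergin-Korepin model does not arise by fusion. The problem of computing $Z_n$ was raised by Garbali \cite{G}, who characterized it by recurrence relations. He solved them when $q$ is a primitive cube root of unity, and left open the search for a compact expression at generic $q$. Bossart and Galleas \cite{BG}, with the thermodynamic limit as their motivation, derived a system of functional equations. More recently, Garbali, Guo and Wheeler \cite{GGW} proved a symmetrization formula for a family of functions containing $Z_n$. For $Z_n$ it is a sum over all $n\times n$ matrices of non-negative integers with line sums equal to $2$. To our knowledge, no formula for the free energy has been proved or conjectured.

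The critical regime which we consider is
\begin{equation}\label{regime}
q=e^{-2\ii\lb},\qquad \zeta=e^{2\ii u},\qquad 0<u<3\lb<\pi.
\end{equation}
The model is then the vertex form of Nienhuis' loop model \cite{N} with loop weight $-2\cos 4\lb$. The range (\ref{regime}) covers the dilute branch, and the part of the dense branch where the loop weight exceeds one. Set
\begin{equation}\label{F}
F(\lb,u)=\log(4\sin2\lb\,\sin3\lb)-4\int_0^\infty\frac{\sinh (up)\sinh((3\lb-u)p)\cosh(\lb p)\sinh((\pi-5\lb)p)}{p\,\sinh(\pi p)\sinh(3\lb p)}\,dp.
\end{equation}
For $I\subset\{1,\ldots,n\}$, let $q^Ix$ be the vector obtained from $x$ by multiplying the coordinates in $I$ by $q$. Our main result is the following.

\begin{Theo}
{\em (a)} For every $q$ and every $n\ge1$, one has
\begin{equation}\label{main}
Z_n(x,y)=\sum_{I\subset\{1,\ldots,n\}}q^{|I|^2}\prod_{i\in I,\,j\notin I}\frac{q^2x_i-x_j}{x_i-x_j}\;\prod_{i\in I,\,j}(1-x_iy_j)\prod_{i\notin I,\,j}(1-q^3x_iy_j)\;K_n^{q^2}(q^Ix,y).
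\end{equation}

\noindent
{\em (b)} For all parameters satisfying {\em (\ref{regime})}, one has
$$\log|Z_n(\zeta)|\;\le\; n^2F(\lb,u)+O(n^{3/2}).$$

\noindent
{\em (c)} For every $v\in(0,3)$ there is a set $E_v$ of Hausdorff dimension zero such that, if $\lb\in(0,\pi/3)\setminus E_v$ and $u=v\lb$, then
$$\log|Z_n(\zeta)|\;=\; n^2F(\lb,u)+O(n^{3/2}\log^2n).$$
In particular, the free energy exists and equals $F(\lb,u)$ almost everywhere in {\em (\ref{regime})}.
\end{Theo}

Part (a) is checked in Section 2 against Garbali's recurrence relations. Sums of Izergin determinants of a similar shape are familiar from the scalar products of Bethe vectors, see \cite{K,BPRS}. We also show that for $q^2=-1$ the sum collapses to a single determinant.

The asymptotic statements require more work. The weights are complex, and the terms of (\ref{main}) are singular when the $x_i$ coincide. In Section 3 we therefore bound $\log|Z_n(\zeta)|$ by an average over random spectral parameters, taken on the boundary of a strip. For such parameters a positivity property shows that all the terms of (\ref{main}) are controlled by one explicit product. This gives Part (b), and the argument remains valid for complex $\lb$ near the real axis. In Section 4 we prove that the bound is attained at $\lb=\pi/4$, and we carry this information to the other values of $\lb$ by Harnack's inequality. The method does not tell whether $E_v$ is empty; see Section 5.

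The coefficients in (\ref{main}) are those of Macdonald's difference operators. Kirillov and Noumi \cite{KN} and Warnaar \cite{W} used these operators to expand $K_n^t$ in Macdonald polynomials $P_\mu(\,\cdot\,;q,t)$ and their duals $Q_\mu(\,\cdot\,;q,t)$. In Section 6 we deduce the following counterpart, where $(z;q)_m=\prod_{0\le k<m}(1-zq^k)$.

\begin{Coro}
Let $0<q<1$ and $|x_i|,|y_j|<1$. Then
$$\frac{Z_n(x,y)}{\prod_{i,j}(x_iy_j;q)_4}=\sum_{\mu_1\ge\cdots\ge\mu_n\ge0}\;\prod_{i=1}^n\big(1+q^{\mu_i+2(n-i)+1}\big)\big(1-q^{\mu_i+2(n-i)+2}\big)\,P_\mu(x;q,q^2)\,Q_\mu(y;q,q^2).$$
In particular, for $0\le\zeta<1$ the free energy is $\log\big((1-q^2\zeta)(1-q^3\zeta)\big)$.
\end{Coro}

\section{Proof of part {\rm (a)}}

Write $a=w_{00}^{00}$, $b=w_{20}^{20}$ and $c=w_{20}^{02}$. In this section, a function with index $n-1$ is evaluated at $(x_2,\ldots,x_n)$ and $(y_2,\ldots,y_n)$, and a function with index $0$ equals one. The next lemma is in Sections 3 and 4 of \cite{G}. We recall the argument in our normalization.

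\begin{Lemm}\label{rec}
The polynomial $Z_n$ is symmetric in $x$ and in $y$, it has degree at most $2n-1$ in $x_1$, and
\begin{align*}
Z_n&=a(x_1y_1)\prod_{j>1}a(x_1y_j)\,a(x_jy_1)\;Z_{n-1}\qquad\mbox{if $x_1y_1=1$,}\\
Z_n&=c(x_1y_1)\prod_{j>1}b(x_1y_j)\,b(x_jy_1)\;Z_{n-1}\qquad\mbox{if $q^3x_1y_1=1$.}
\end{align*}
\end{Lemm}

\begin{proof}
The symmetry is the usual consequence of the Yang-Baxter equation \cite{IK,G}. Every row contains a vertex whose right label is smaller than its left label. The weight of such a vertex has degree at most one in $\zeta$, and the other weights have degree at most two. This bounds the degree.

By symmetry we may place the vertex with parameter $x_1y_1$ in any corner. If $x_1y_1=1$, place it in the bottom left corner. Since $w_{20}^{20}(1)=w_{20}^{11}(1)=0$, its weight must be $c(1)=a(1)$. The other vertices of its row and of its column are then forced, with weights $w_{00}^{00}$ and $w_{22}^{22}$. If $q^3x_1y_1=1$, place it in the top left corner. Since $w_{22}^{22}$ and $w_{21}^{12}$ vanish at $q^{-3}$, its weight is again $c$. The other vertices of its row and of its column have weights $w_{02}^{02}$ and $w_{20}^{20}$. In both cases the rest of the grid has domain wall boundary conditions.
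\end{proof}

For generic $q$ and $y$, the lemma gives the value of $Z_n$ at $2n$ distinct values of $x_1$. By induction, it is enough to show that the right-hand side $Y_n$ of (\ref{main}) has the same properties.

Recall that $K_n^t$ is a polynomial, symmetric in $x$ and in $y$, of degree at most $n-1$ in each variable. Taking the residues of the first entry of the determinant gives
\begin{align}
K^t_n&=(1-t)\prod_{j>1}(1-tx_1y_j)(1-tx_jy_1)\;K^t_{n-1}&&\mbox{if $x_1y_1=1$,}\label{K1}\\
K^t_n&=(1-t)\,t^{n-1}\prod_{j>1}(1-x_1y_j)(1-x_jy_1)\;K^t_{n-1}&&\mbox{if $tx_1y_1=1$.}\label{K2}
\end{align}
The function $Y_n$ is symmetric in $x$ and in $y$. Hence $V(x)Y_n$ is a polynomial which is antisymmetric in $x$, and $Y_n$ is a polynomial. Each of its terms is $O(x_1^{2n-1})$ at infinity, whence the bound on the degree.

Suppose $x_1y_1=1$. Only the sets $I\not\ni1$ contribute. We use (\ref{K1}) to compare the term $I$ in $Y_n$ with the same term in $Y_{n-1}$. The quotient is the product of $a(1)\prod_{j>1}a(x_1y_j)$ and of one factor for each $i>1$. This factor is $(1-q^3x_iy_1)(1-q^2x_iy_1)$ if $i\notin I$, and
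$$\frac{q^2x_i-x_1}{x_i-x_1}\,(1-x_iy_1)(1-q^3x_iy_1)$$
if $i\in I$. Both equal $a(x_iy_1)$, and the first relation follows.

Suppose $q^3x_1y_1=1$. Only the sets $I=\{1\}\cup I'$ with $I'\subset\{2,\ldots,n\}$ contribute, and (\ref{K2}) applies to $K^{q^2}_n(q^Ix,y)$. Note that $|I|^2=|I'|^2+2|I'|+1$. The quotient of the term $I$ in $Y_n$ by the term $I'$ in $Y_{n-1}$ is therefore the product of
$$qd\,(1-x_1y_1)\prod_{j>1}q^2(1-x_1y_j)(1-qx_1y_j)\;=\;c(x_1y_1)\prod_{j>1}b(x_1y_j)$$
and of one factor for each $i>1$. This factor is $q^2(1-x_iy_1)(1-qx_iy_1)$ if $i\in I'$, and
$$\frac{q^2x_1-x_i}{x_1-x_i}\,(1-q^3x_iy_1)(1-x_iy_1)$$
otherwise. Both equal $b(x_iy_1)$. This proves the second relation, and Part (a). \qed

\medskip

The following special case will be needed in Section 4.

\begin{Prop}\label{special}
If $q^2=-1$, then
$$Z_n(x,y)\;=\;2^n\prod_{i<j}(x_i+x_j)(y_i+y_j)\;K_n^{q^3}(x,y).$$
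\end{Prop}

\begin{proof}
Write the entries of Izergin's determinant as $(1-x_iy_j)^{-1}-t(1-tx_iy_j)^{-1}$. Multilinearity and Cauchy's formula $\det[(1-x_iy_j)^{-1}]=V(x)V(y)/\prod_{i,j}(1-x_iy_j)$ give the known expansion
\begin{equation}\label{Ksum}
K_n^t(x,y)=\sum_I(-t)^{|I|}\,t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;\prod_{i\in I,\,j}(1-x_iy_j)\prod_{i\notin I,\,j}(1-tx_iy_j).
\end{equation}
Cauchy's formula also shows that $K_n^{-1}(x,y)=2^n\prod_{i<j}(x_i+x_j)(y_i+y_j)$, the superscript being the value of $t$. Hence
$$K_n^{-1}(q^Ix,y)=K_n^{-1}(x,y)\;q^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{qx_i+x_j}{x_i+x_j}.$$
After inserting this into (\ref{main}) and factoring out $K_n^{-1}(x,y)$, we are left with (\ref{Ksum}) for $t=-q=q^3$.
\end{proof}

\section{Proof of part {\rm (b)}}

We will use the classical integral
\begin{equation}\label{int}
\int_\RR e^{zp}\,\frac{\sinh(\theta p)}{\sinh(\pi p)}\,dp\;=\;\frac{\sin\theta}{\cos\theta+\cos z},\qquad |\theta|+|\re z|<\pi,
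\end{equation}
see e.g. the proof of Proposition 2 in \cite{S}. It implies that for $0<\theta<\pi$ and $s\in\RR$,
\begin{equation}\label{logsin}
\log|2\sin(\theta+\ii s)|\;=\;\int_0^\infty\left(\frac1{\pi p^2}-\frac{\cosh((\pi-2\theta)p)\cos(2sp)}{p\sinh(\pi p)}\right)dp.
\end{equation}
Indeed, both sides are harmonic in $\theta+\ii s$, they have the same derivative in $\theta$ by (\ref{int}), and they are $|s|+o(1)$ as $|s|\to\infty$.

\subsection{Additive variables}
From now on $q=e^{-2\ii\lb}$, where $\lb$ belongs to
$$\Omega=\{\lb\in{\mathbb C}\setminus\{0\}:\ \re(\pi/\lb)>3\}.$$
This is the open disc with diameter $(0,\pi/3)$. Set $[z]=2\sin(\lb z)$. The only zero of $[z]$ in the strip $|\re z|\le3$ is the origin. Hence, locally uniformly in $\lb\in\Omega$,
\begin{equation}\label{size}
|[z]|\;\asymp\;\min(1,|z|)\,e^{\re\lb\,|\im z|},\qquad|\re z|\le3.
\end{equation}

Put $x_i=e^{2\ii\lb\a_i}$, $y_j=e^{2\ii\lb\b_j}$ and $z_{ij}=\a_i+\b_j$. We substitute
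$$1-q^kx_iy_j=-\ii\,e^{\ii\lb(z_{ij}-k)}[z_{ij}-k],\qquad q^kx_i-x_j=\ii\,e^{\ii\lb(\a_i+\a_j-k)}[\a_i-\a_j-k]$$
in (\ref{main}). For $|I|=m$, the part of the resulting power of $e^{\ii\lb}$ which depends on $I$ is $-2m^2-2m(n-m)+3nm-(n-1)m=m$. We find
$$Z_n(x,y)=\epsilon_n\,(1-q^2)^n\,e^{\ii\lb((2n-1)\sum_i(\a_i+\b_i)-5n^2+2n)}\,W_n(\a,\b),$$
where $\epsilon_n$ is a fourth root of unity and
\begin{equation}\label{W}
W_n(\a,\b)=P\,\sum_Ie^{\ii\lb|I|}\,T_I\,\det\big(\varphi(z_{ij}-{\bf 1}_I(i))\big),
\end{equation}
with the notations
$$\varphi(z)=\frac1{[z][z-2]},\qquad P=\frac{\prod_{i,j}[z_{ij}][z_{ij}-3]}{\prod_{i<j}[\a_j-\a_i][\b_j-\b_i]},$$
$$T_I=\prod_{i\in I,\,j\notin I}\frac{[\a_i-\a_j-2]}{[\a_i-\a_j-1]}\;\prod_{i\in I,\,j}[z_{ij}-1]\prod_{i\notin I,\,j}[z_{ij}-2].$$
Since $Z_n$ is a polynomial, $W_n$ is an entire function of exponential type in $(\a,\b)$, and it is holomorphic in $\lb\in\Omega$.

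Fix $v\in(0,3)$ and let $\omega_n(\lb)$ be the value of $W_n$ when all the $\a_i$ and $\b_j$ equal $v/2$. For real $\lb$ and $u=v\lb$, we have
\begin{equation}\label{Zw}
|Z_n(e^{2\ii u})|=(2\sin2\lb)^n\,|\omega_n(\lb)|.
\end{equation}

\subsection{A positivity lemma}
The comparison between the products $T_I$ will involve the even function
$$\Phi_\lb(z)=\frac{[z-2][z+2]}{[z-1][z+1]}=1-\frac{[1][3]}{[z-1][z+1]}.$$

\begin{Lemm}\label{pos}
Every $\lb_0\in(0,\pi/3)$ has a neighbourhood in $\Omega$ on which the following holds for all $n$. Suppose that for each $i$, either $\re\a_i=0$ and $\delta_i\in\{0,1\}$, or $\re\a_i=3/2$ and $\delta_i\in\{0,-1\}$. Then
\begin{equation}\label{quad}
\sum_{i,j}\delta_i\delta_j\log|\Phi_\lb(\a_i-\a_j)|\;\ge\;0.
\end{equation}
\end{Lemm}

\begin{proof}
Let $A=\{i:\delta_i=1\}$, $B=\{i:\delta_i=-1\}$ and $s_i=\lb_0\im\a_i$. For a function $f$ on $\RR$, write $f(A,B)=\sum_{i\in A,j\in B}f(s_i-s_j)$. Introduce
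$$L_{\theta,\theta'}(s)=\log\frac{\sin^2\theta'+\sinh^2s}{\sin^2\theta+\sinh^2s},\qquad U=L_{\lb_0,2\lb_0},\qquad R=\max(L_{5\lb_0/2,\,7\lb_0/2},0).$$
With $s=\lb_0\im z$, we have $\log\Phi_{\lb_0}(z)=U(s)$ if $\re z=0$, and $\log^+|\Phi_{\lb_0}(z)|=R(s)/2$ if $\re z=\pm3/2$. The function $L_{\theta,\theta'}$ has the sign of $\sin(\theta'-\theta)\sin(\theta'+\theta)$. In particular $U$ is positive, and it decreases with $|s|$. We claim that
\begin{equation}\label{cross}
R(A,B)\le\tfrac12\big(U(A,A)+U(B,B)\big).
\end{equation}
If $\lb_0\ge\pi/6$ this is clear, because $R=0$. If $\lb_0<\pi/6$, then $R=L_{5\lb_0/2,7\lb_0/2}$. By (\ref{logsin}),
$$L_{\theta,\theta'}(s)=4\int_0^\infty\frac{\sinh((\theta'-\theta)p)\sinh((\pi-\theta-\theta')p)}{p\sinh(\pi p)}\,\cos(2sp)\,dp,\qquad 0<\theta<\theta'<\pi.$$
Since $0<\pi-6\lb_0<\pi-3\lb_0$, both $R$ and $U-R$ are positive-definite. Hence $2R(A,B)\le R(A,A)+R(B,B)\le U(A,A)+U(B,B)$, which is (\ref{cross}).

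Let $\eps\in(0,1/2)$. On the three lines $\re z\in\{0,\pm3/2\}$, the estimate (\ref{size}) gives $\Phi_\lb(z)=1+O(e^{-2\re\lb|\im z|})$. By continuity, if $\lb$ is close enough to $\lb_0$ then
$$|\Phi_\lb(z)-\Phi_{\lb_0}(z)|\le\eps\,e^{-\lb_0|\im z|}$$
on these lines. Thus $\log|\Phi_\lb|\ge U(s)-2\eps e^{-|s|}$ on the middle line, and $\log|\Phi_\lb|\le R(s)/2+\eps e^{-|s|}$ on the other two. By (\ref{cross}), the sum in (\ref{quad}) is at least
$$\tfrac12\big(U(A,A)+U(B,B)\big)-2\eps\sum_{i,j\in A\cup B}e^{-|s_i-s_j|}.$$
For $k\in{\mathbb Z}$, let $N_k$ be the number of $i\in A\cup B$ with $s_i\in[k,k+1)$. The first term is at least $\frac14U(1)\sum_kN_k^2$. The last sum is at most $\sum_{k,l}e^{1-|k-l|}N_kN_l\le6\sum_kN_k^2$. It suffices to choose $\eps<U(1)/48$.
\end{proof}

\subsection{Random spectral parameters}
Let $\nu$ be the harmonic measure of the strip $0<\re z<3/2$ seen from the point $v/2$. It is invariant under complex conjugation, and on each boundary line it has a bounded density with exponential decay. Set $\chi=0$ on the line $\re z=0$ and $\chi=1$ on the line $\re z=3/2$. For two independent variables $X,Y$ with law $\nu$, define
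$$G(\lb)=\EE\log\left|\frac{[X+Y]\,[X+Y-3]\,[X+Y-2+\chi(X)]}{[X-Y]}\right|.$$
All the arguments lie in the strip $|\re z|\le3$. Almost surely the logarithm is a harmonic function of $\lb\in\Omega$, and by (\ref{size}) it has locally an integrable majorant in absolute value. Hence $G$ is harmonic on $\Omega$.

\begin{Prop}\label{upper}
Every $\lb_0\in(0,\pi/3)$ has a neighbourhood in $\Omega$ on which, for some constant $C$ and all $n$,
$$\log|\omega_n(\lb)|\le n^2G(\lb)+Cn^{3/2}.$$
\end{Prop}

\begin{proof}
All estimates below are uniform on a compact neighbourhood of $\lb_0$ where Lemma \ref{pos} holds. Let $\a_1,\ldots,\a_n,\b_1,\ldots,\b_n$ be independent with law $\nu$. The function $\log|W_n|$ is subharmonic in each variable, and its positive part grows at most linearly. Applying the Poisson inequality in the strip $2n$ times, we get
\begin{equation}\label{sub}
\log|\omega_n(\lb)|\le\EE\log|W_n(\a,\b)|.
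\end{equation}
Almost surely, none of the brackets in (\ref{W}) vanishes.

We first compare $T_I$ with $T_J$, where $J=\{i:\chi(\a_i)=1\}$. Set
$$h(z)=\log\left|\frac{[z-2]}{[z-1]}\right|,$$
so that $h(3-z)=-h(z)$ and $h(z)+h(-z)=\log|\Phi_\lb(z)|$. By (\ref{size}), $h$ is bounded on the lines $\re z\in\{0,3/2,3\}$. Write $\chi_i=\chi(\a_i)$ and ${\bf 1}_I(i)=\chi_i+\delta_i$. The $\delta_i$ are as in Lemma \ref{pos}, and
$$\log|T_I|=\sum_{i,j}\Big((\chi_i+\delta_i)(1-\chi_j-\delta_j)\,h(\a_i-\a_j)-(\chi_i+\delta_i)\,h(z_{ij})+\log|[z_{ij}-2]|\Big).$$
We have $\bar\a_j=-\a_j$ if $\chi_j=0$, and $\bar\a_j=3-\a_j$ if $\chi_j=1$. In both cases
$$(1-\chi_j)\,h(\a_i-\a_j)-\chi_j\,h(\a_j-\a_i)=h(\a_i+\bar\a_j).$$
Expanding in $\delta$, we obtain
$$\log\left|\frac{T_I}{T_J}\right|=\sum_i\delta_iS_i-\frac12\sum_{i,j}\delta_i\delta_j\log|\Phi_\lb(\a_i-\a_j)|,\qquad S_i=\sum_j\big(h(\a_i+\bar\a_j)-h(\a_i+\b_j)\big).$$
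By Lemma \ref{pos}, this is at most $\sum_i|S_i|$ for every $I$. Besides, every determinant in (\ref{W}) is bounded in modulus by $\prod_iM_i$, where $M_i=\sum_j(|\varphi(z_{ij})|+|\varphi(z_{ij}-1)|)$. Since there are $2^n$ terms,
\begin{equation}\label{three}
\log|W_n(\a,\b)|\le\log|PT_J|+\sum_i|S_i|+\sum_i\log M_i+O(n).
\end{equation}

It remains to take expectations. Given $\a_i$, the terms $j\ne i$ of $S_i$ are independent and centered, because $\bar\a_j$ and $\b_j$ have the same law. All its terms are bounded, so $\EE|S_i|=O(\sqrt n)$.

By (\ref{size}) we have $|\varphi(z)|=O(1+|\im z|^{-1})$ for $-1\le\re z\le3$. The variable $\im z_{ij}$ has a bounded density, so $\EE\sqrt{M_i}=O(n)$. Jensen's inequality gives $\EE\log M_i\le2\log n+O(1)$.

Finally, the function $s\mapsto h(3/2+\ii s)$ is odd. By the symmetry of $\nu$, the first product in $T_J$ contributes zero to $\EE\log|T_J|$. The other factors of $PT_J$ give
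$$\EE\log|PT_J|=n^2G(\lb)+n\,\EE\log|[X-Y]|=n^2G(\lb)+O(n).$$
The proposition follows from (\ref{sub}) and (\ref{three}).
\end{proof}

\subsection{Evaluation of the constant}
In view of (\ref{Zw}) and Proposition \ref{upper}, the next lemma completes the proof of Part (b).

\begin{Lemm}\label{value}
For $\lb\in(0,\pi/3)$ and $u=v\lb$, one has $G(\lb)=F(\lb,u)$.
\end{Lemm}

\begin{proof}
For real $\lb$, the modulus of $[z]$ depends only on $|\re z|$ and $|\im z|$. Given $\chi(X)$ and $\chi(Y)$, the variables $\sigma=\im(X+Y)$ and $\im(X-Y)$ have the same law. Therefore the denominator in the definition of $G$ cancels, in expectation, one factor of the numerator:
$$G(\lb)=\EE\Big(\log\big|[2+\ii\sigma][3+\ii\sigma]\big|\,;\,\chi(X)=\chi(Y)\Big)+\EE\Big(\log\big|[\tfrac12+\ii\sigma][\tfrac32+\ii\sigma]\big|\,;\,\chi(X)\ne\chi(Y)\Big).$$
For $k=0,1$ let $m_k(p)=\EE(e^{2\ii\lb p\im X};\chi(X)=k)$, which is an even function of $p$. Integrating the bounded harmonic functions $e^{\pm2\lb pz}$ against $\nu$ gives $m_0+e^{\pm3\lb p}m_1=e^{\pm up}$. Hence
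$$m_0=\frac{\sinh((3\lb-u)p)}{\sinh(3\lb p)},\qquad m_1=\frac{\sinh(up)}{\sinh(3\lb p)},\qquad m_0^2+m_1^2=1-2m_0m_1\cosh(3\lb p).$$
Set $C_k=\cosh((\pi-2k\lb)p)$. By (\ref{logsin}) and Fubini's theorem,
$$G(\lb)=\int_0^\infty\left(\frac2{\pi p^2}-\frac{N(p)}{p\sinh(\pi p)}\right)dp,\qquad N=(m_0^2+m_1^2)(C_2+C_3)+2m_0m_1(C_{1/2}+C_{3/2}).$$
Now $C_2+C_3=2\cosh(\lb p)\cosh((\pi-5\lb)p)$ and $C_{1/2}+C_{3/2}=2\cosh(\lb p)\cosh((\pi-2\lb)p)$, so that
$$N=C_2+C_3+4m_0m_1\cosh(\lb p)\sinh(3\lb p)\sinh((\pi-5\lb)p).$$
Using (\ref{logsin}) once more, with $s=0$, we arrive at (\ref{F}).
\end{proof}

\begin{Rq}
The Bethe ansatz value of the free energy of the periodic model \cite{WBN} is obtained by replacing $\sinh((\pi-5\lb)p)/\sinh(3\lb p)$ with $-\cosh((\pi-5\lb)p)/\cosh(3\lb p)$ in (\ref{F}). The first quotient exceeds the second by $2\sinh((\pi-2\lb)p)/\sinh(6\lb p)>0$. Thus $F$ is strictly smaller than the periodic value throughout (\ref{regime}), as for the six-vertex model.
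\end{Rq}

\section{Proof of part {\rm (c)}}

We begin with the value $\lb=\pi/4$, where Proposition \ref{special} brings us back to the six-vertex model. We could appeal to \cite{BF}, but the precision needed here follows directly from the positivity of the integrand in (\ref{int}). The Hankel determinant below comes from \cite{ICK}, and its interpretation in terms of moments from \cite{Z}.

\begin{Prop}\label{base}
One has $\log|\omega_n(\pi/4)|=n^2G(\pi/4)+O(n)$.
\end{Prop}

\begin{proof}
Let $\lb=\pi/4$, $u=v\lb$ and $\kappa=3\pi/4$, so that $q^3=e^{-2\ii\kappa}$. For a function $f$ analytic near $u$, set
$$D_n(f)=\lim_{r_i,s_j\to u/2}\frac{\det\big(f(r_i+s_j)\big)}{V(r)V(s)}=\frac{\det\big(f^{(i+j-2)}(u)\big)}{\prod_{k<n}k!^2}.$$
Taking $x_i=e^{2\ii r_i}$ and $y_j=e^{2\ii s_j}$ in Proposition \ref{special}, we find
$$\log|Z_n(e^{2\ii u})|=n^2\log\big(4\sin u\sin(\kappa-u)\big)+\log|D_n(f)|+O(n),$$
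where, by (\ref{int}),
$$f(r)=\frac1{\sin r\,\sin(\kappa-r)}=\frac2{\sin\kappa}\int_\RR e^{(2r-\kappa)p}\,\frac{\sinh((\pi-\kappa)p)}{\sinh(\pi p)}\,dp.$$
We compare $f$ with
$$g(r)=\frac1{\sin(\pi r/\kappa)}=\frac\kappa\pi\int_\RR e^{(2r-\kappa)p}\,\frac{dp}{\cosh(\kappa p)}.$$
The Hankel matrices of $f$ and $g$ are the Gram matrices of $1,2p,\ldots,(2p)^{n-1}$ for two positive weights, whose ratio is bounded away from zero and infinity. Hence $\log D_n(f)=\log D_n(g)+O(n)$. Cauchy's formula gives $D_n(g)=(\pi/\kappa)^{n(n-1)}\sin(\pi u/\kappa)^{-n^2}$. By (\ref{Zw}) we obtain
$$\log|\omega_n(\pi/4)|=n^2H(u)+O(n),\qquad H(u)=\log\frac{4\pi\sin u\,\sin(\kappa-u)}{\kappa\sin(\pi u/\kappa)}.$$

By Lemma \ref{value}, it remains to check that $H(u)=F(\pi/4,u)$. Both sides tend to $\log(4\sin\kappa)$ as $u\to0$. Moreover, (\ref{int}) gives $\cot\theta=2\int_0^\infty\sinh((\pi-2\theta)p)/\sinh(\pi p)\,dp$, so that
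$$H'(u)=\cot u-\cot(\kappa-u)-\frac\pi\kappa\cot\frac{\pi u}\kappa=2\int_0^\infty\frac{\sinh((\kappa-2u)p)\sinh((2\kappa-\pi)p)}{\sinh(\pi p)\sinh(\kappa p)}\,dp.$$
For $\lb=\pi/4$ we have $\sinh((2\kappa-\pi)p)=-2\cosh(\lb p)\sinh((\pi-5\lb)p)$, and we recognize the derivative of (\ref{F}) in $u$.
\end{proof}

We can now finish the proof. Let $\Lambda\subset(0,\pi/3)$ be a compact interval containing $\pi/4$. By compactness, Proposition \ref{upper} holds with a single constant $C$ on some open rectangle $\Omega'$ with $\Lambda\subset\Omega'\subset\Omega$. Let $\psi$ be a conformal map from the unit disc onto $\Omega'$ with $\psi(0)=\pi/4$, and choose $r<\rho<1$ such that $\psi^{-1}(\Lambda)\subset\{|z|\le r\}$. Since $\Omega$ is a disc, $G$ is the real part of a holomorphic function $\widetilde G$. Set
$$f_n(z)=\omega_n(\psi(z))\,\exp\big(-n^2\widetilde G(\psi(z))-Cn^{3/2}\big).$$
Then $|f_n|\le1$ on the unit disc, and $\log|f_n(0)|\ge-C_1n^{3/2}$ by Proposition \ref{base}.

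We apply the standard minimum modulus argument, see e.g. Lecture 11 in \cite{L}. By Jensen's formula, $f_n$ has at most $C_2n^{3/2}$ zeros in $\{|z|\le\rho\}$. Let $B_n$ be their Blaschke product. The function $-\log|f_n/B_n|$ is non-negative and harmonic on $\{|z|<\rho\}$, and it is at most $C_1n^{3/2}$ at the origin. By Harnack's inequality it is at most $C_3n^{3/2}$ on $\{|z|\le r\}$. If $|z|\le r$ and $z$ is at distance at least $\eta\in(0,1)$ from these zeros, each factor of $B_n(z)$ has modulus at least $\eta/2$, and so
\begin{equation}\label{lower}
0\;\ge\;\log|f_n(z)|\;\ge\;-n^{3/2}\big(C_3+C_2\log(2/\eta)\big).
\end{equation}

Take $\eta_n=e^{-\log^2n}$, and let $O_n$ be the union of the discs of radius $\eta_n$ centered at the zeros of $B_n$. Since $\sum_nn^{3/2}\eta_n^{\gamma}<\infty$ for every $\gamma>0$, the set of points lying in infinitely many $O_n$ has Hausdorff dimension zero. So has its image under $\psi$. If $\lb\in\Lambda$ is outside this image, then (\ref{lower}) applies for all large $n$ and gives
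$$\log|\omega_n(\lb)|=n^2G(\lb)+O(n^{3/2}\log^2n).$$
We exhaust $(0,\pi/3)$ by countably many intervals $\Lambda$, and conclude by (\ref{Zw}) and Lemma \ref{value}. The last assertion of the theorem follows from Fubini's theorem, because the set of $(\lb,v)$ where the convergence holds is a Borel set. \qed

\section{Open questions}

\subsection{The exceptional set}
The above proof shows that the convergence to $F$ can fail at a given $\lb$ only if zeros of $\omega_n$ come extremely close to it. Indeed, by (\ref{lower}) it is enough that their distance to $\lb$ be $e^{-o(\sqrt n)}$. We expect that the free energy equals $F(\lb,u)$ everywhere in (\ref{regime}). This would follow from a zero-free neighbourhood of $(0,\pi/3)$ for the functions $\omega_n$ with $n$ large. At present $\lb=\pi/4$ is the only prescribed value at which we can prove the lower bound.

\subsection{Other regimes}
The condition $\lb<\pi/3$ is exactly what makes the function $U$ of Lemma \ref{pos} positive, and our argument says nothing for $\pi/3<\lb<\pi/2$. We have not treated the range $3\lb-\pi<u<0$ either, nor the regime $0<q<1<\zeta<q^{-3}$. Formula (\ref{main}) holds in all these cases.

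\subsection{Determinants}
It is asked in \cite{G} whether $Z_n$ can be written as a single determinant for generic $q$. Formula (\ref{main}) is a sum of $2^n$ determinants and does not decide this. Proposition \ref{special} adds the primitive fourth roots of unity to the cube roots treated in \cite{G}. The value $\lb=\pi/5$ might deserve attention, since the integral in (\ref{F}) then vanishes identically.

\section{Proof of the corollary}

Set $t=q^2$. We use the following facts from Chapter VI of \cite{M}. The operator
$$({\mathcal D}_zf)(x)=\sum_Iz^{|I|}\,t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;f(q^Ix)$$
acts on $P_\mu(x;q,t)$ as multiplication by $\prod_i(1+zq^{\mu_i}t^{n-i})$. For $0<q,t<1$ the polynomials $P_\mu$ and $Q_\mu$ have non-negative coefficients, and
$$\Pi(x,y):=\sum_\mu P_\mu(x;q,t)\,Q_\mu(y;q,t)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty},$$
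with absolute convergence for $|x_i|,|y_j|<1$. In our case $\Pi=\prod_{i,j}(x_iy_j;q)_2^{-1}$.

Since $\Pi(q^Ix,y)/\Pi(x,y)=\prod_{i\in I,j}(1-x_iy_j)/(1-tx_iy_j)$, formula (\ref{Ksum}) reads
$${\mathcal D}_{-t}\,\Pi=\frac{\Pi\;K_n^t}{\prod_{i,j}(1-tx_iy_j)},$$
which is the identity of \cite{KN,W}. We apply ${\mathcal D}_q$ to both sides. As $q^{|I|}t^{\binom{|I|}2}=q^{|I|^2}$, Part (a) gives
$${\mathcal D}_q{\mathcal D}_{-t}\,\Pi=\frac{\Pi\;Z_n}{\prod_{i,j}(1-q^2x_iy_j)(1-q^3x_iy_j)}=\frac{Z_n}{\prod_{i,j}(x_iy_j;q)_4}.$$
The expansion follows by letting the two operators act on the series term by term.

When $x_i=y_j=\sqrt\zeta\in[0,1)$, the numbers $P_\mu Q_\mu/\Pi$ form a probability distribution on partitions. Bounding the eigenvalues, we get
$$(q^2;q^2)_\infty\;\le\;\frac{Z_n(\zeta)}{\big((1-q^2\zeta)(1-q^3\zeta)\big)^{n^2}}\;\le\;(-q;q^2)_\infty$$
for every $n$, which proves the last assertion. \qed

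\begin{thebibliography}{99}

\bibitem{BPRS} S.~Belliard, S.~Pakuliak, E.~Ragoucy and N.~A.~Slavnov. The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models. {\em J. Stat. Mech.} P10017, 2012.

\bibitem{BF} P.~M.~Bleher and V.~V.~Fokin. Exact solution of the six-vertex model with domain wall boundary conditions. Disordered phase. {\em Comm. Math. Phys.} {\bf 268}, 223--284, 2006.

\bibitem{BG} A.~Bossart and W.~Galleas. Functional relations in nineteen-vertex models with domain-wall boundaries. arXiv:1810.06482.

\bibitem{CFK} A.~Caradoc, O.~Foda and N.~Kitanine. Higher spin vertex models with domain wall boundary conditions. {\em J. Stat. Mech.} P03012, 2006.

\bibitem{G} A.~Garbali. The domain wall partition function for the Izergin-Korepin 19-vertex model at a root of unity. {\em J. Stat. Mech.} 033112, 2016. arXiv:1411.2903.

\bibitem{GGW} A.~Garbali, W.~Guo and M.~Wheeler. Rational symmetric functions from the Izergin-Korepin 19-vertex model. arXiv:2412.18085.

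\bibitem{I} A.~G.~Izergin. Partition function of the six-vertex model in a finite volume. {\em Sov. Phys. Dokl.} {\bf 32}, 878--879, 1987.

\bibitem{ICK} A.~G.~Izergin, D.~A.~Coker and V.~E.~Korepin. Determinant formula for the six-vertex model. {\em J. Phys. A} {\bf 25}, 4315--4334, 1992.

\bibitem{IK} A.~G.~Izergin and V.~E.~Korepin. The inverse scattering method approach to the quantum Shabat-Mikhailov model. {\em Comm. Math. Phys.} {\bf 79}, 303--316, 1981.

\bibitem{KN} A.~N.~Kirillov and M.~Noumi. $q$-difference raising operators for Macdonald polynomials and the integrality of transition coefficients. {\em CRM Proc. Lecture Notes} {\bf 22}, 227--243, 1999.

\bibitem{K} V.~E.~Korepin. Calculation of norms of Bethe wave functions. {\em Comm. Math. Phys.} {\bf 86}, 391--418, 1982.

\bibitem{KZ} V.~E.~Korepin and P.~Zinn-Justin. Thermodynamic limit of the six-vertex model with domain wall boundary conditions. {\em J. Phys. A} {\bf 33}, 7053--7066, 2000.

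\bibitem{L} B.~Ya.~Levin. {\em Lectures on entire functions.} American Mathematical Society, Providence, 1996.

\bibitem{M} I.~G.~Macdonald. {\em Symmetric functions and Hall polynomials.} Second edition, Oxford University Press, 1995.

\bibitem{N} B.~Nienhuis. Critical and multicritical $O(n)$ models. {\em Physica A} {\bf 163}, 152--157, 1990.

\bibitem{S} T.~Simon. Total positivity of a Cauchy kernel. {\em J. Approx. Theory} {\bf 184}, 238--258, 2014.

\bibitem{W} S.~O.~Warnaar. Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series. {\em Compos. Math.} {\bf 144}, 271--303, 2008.

\bibitem{WBN} S.~O.~Warnaar, M.~T.~Batchelor and B.~Nienhuis. Critical properties of the Izergin-Korepin and solvable $O(n)$ models and their related quantum spin chains. {\em J. Phys. A} {\bf 25}, 3077--3095, 1992.

\bibitem{Z} P.~Zinn-Justin. Six-vertex model with domain wall boundary conditions and one-matrix model. {\em Phys. Rev. E} {\bf 62}, 3411--3418, 2000.

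\end{thebibliography}

\end{document}
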